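\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Minimax resonance peak and optimal passive vibration absorbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Den Hartog's problem of minimizing a resonance peak is solved in the class of all passive linear absorbers of a given mass $\mu$, with no restriction on the number or arrangement of their elements. For every undamped structure, discrete or continuous, the least amplification at the point of attachment is $\sqrt{1+M/\mu}$, where $M$ is the Rayleigh effective mass. The optimal dynamic stiffness is unique and is found explicitly. It is approached, but not attained, by finite collections of ordinary tuned mass dampers. For damped structures the problem is shown to be convex after a change of variable, and a sufficient condition for optimality is obtained. This condition yields the exact solution for the viscously damped oscillator.
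\end{abstract}

\section{Resonance suppression: Passive absorber model}\label{in}

In the simplest model of vibration control a mass $m$, supported by a spring of stiffness $k$, is driven by a force $e^{st}$. Its displacement is $e^{st}/K_0(s^2)$, where $K_0(\lambda)=k+m\lambda$ is the dynamic stiffness. Any linear structure that is forced and observed at the same point has such a function $K_0$, with static stiffness $k=K_0(0)>0$.

An absorber is a passive system attached at this point and not connected to the ground. It adds its own dynamic stiffness $D$ to $K_0$. When the forcing frequency $\omega$ is unknown, the absorber is judged by the largest ratio of the dynamic deflection to the static one,
\begin{equation}\label{peak}
\gamma(D)=\operatorname*{ess\,sup}_{\omega>0}\frac{k}{|K(-\omega^2+i0)|},\qquad K=K_0+D .
\end{equation}
The problem is to minimize $\gamma(D)$ for a given mass $\mu$ of the absorber.

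The classical tuned mass damper consists of one mass, one spring and one dashpot \cite{od}. For the undamped oscillator the fixed-point method \cite{br,dh} gives the design value
\begin{equation}\label{dh}
\gamma_{\mathrm{DH}}=\sqrt{1+2m/\mu}.
\end{equation}
The exact optimum for this device is slightly higher and was found by Nishihara and Asami \cite{na}. For a damped oscillator there are series solutions \cite{anb}. Asami \cite{as} discusses the exact treatment of absorbers with one or two masses.

More elaborate absorbers improve on (\ref{dh}). Dampers with several degrees of freedom, and dampers for structures with several modes, are optimized numerically in \cite{rk,zn}. Hu and Chen \cite{hc} gain more than $20\%$ with layouts that contain an inerter \cite{sm}. In all these works the layout is fixed first and its parameters are then tuned. They leave open how small the peak can be over all layouts, and I know of no earlier answer even for the undamped oscillator. The closest results concern mean square criteria. Igusa and Xu \cite{ix} optimize a continuous distribution of small dampers asymptotically, and Scruggs \cite{sc} gives a convex approach to $H_2$ optimization over passive controllers.

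This paper answers the question for every undamped structure and for the viscously damped oscillator. The main result is that for an undamped structure
\[
\min_D\gamma(D)=\sqrt{1+M/\mu},
\]
where $M$ is the Rayleigh effective mass. The natural frequencies and the number of modes play no role. The lower bound comes from composing $K$ with the Joukowski map. Composing a passive response with an auxiliary analytic function is a known way to obtain sum rules, developed systematically by Bernland, Luger and Gustafsson \cite{blg}. Here the composition can be inverted, so it also produces the optimal absorber.

Section \ref{rep} describes the class of absorbers, and Section \ref{und} proves the main result. Damped structures are considered in Section \ref{dam} and finite absorbers in Section \ref{fin}. Section \ref{exa} solves the problem for the damped oscillator. The longer proofs are given in the Appendix.

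\section{Minimizing the resonance peak}

\subsection{Dynamic stiffness, spectral representation and mass}\label{rep}

Let $\C_+$ be the open upper half-plane. Denote by $\cS$ the class of functions $f$ that are analytic in the slit plane $\C\setminus(-\infty,0]$, are non-negative on $(0,\infty)$, and satisfy $\im f\ge0$ in $\C_+$. These are exactly the functions of the form
\begin{equation}\label{cbf}
f(\lambda)=f(0)+m_f\lambda+\int_{(0,\infty)}\frac{\lambda t}{\lambda+t}\dd\nu_f(t),
\end{equation}
where $f(0)\ge0$, $m_f\ge0$, and $\nu_f$ is a positive measure with $\int t(1+t)^{-1}\dd\nu_f<\infty$ (\cite{ssv}, Theorem 6.2). The data in (\ref{cbf}) are determined by $f$. In particular,
\begin{equation}\label{atoms}
m_f=\lim_{\lambda\to+\infty}\frac{f(\lambda)}{\lambda},\qquad
t^2\nu_f(\{t\})=-\lim_{y\downarrow0}iy\,f(-t+iy).
\end{equation}
If $f$ extends continuously to the upper side of the cut, then $\nu_f$ has the density $\im f(-t+i0)/(\pi t^2)$.

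A system with dynamic stiffness $f$ is passive when $Y(s)=f(s^2)/s$ is a positive real function. This is equivalent to $f\in\cS$. One implication follows from the inequality $|\arg Y(s)|\le|\arg s|$ for positive real functions \cite{bru}, and the other from (\ref{cbf}).

In (\ref{cbf}) the coefficient $m_f$ acts as a rigidly attached mass, and $\mathrm{d}\nu_f(t)$ as a mass on a spring tuned to the frequency $\sqrt t$. We therefore put
\begin{equation}\label{mass}
\mass(f)=m_f+\nu_f((0,\infty))=\lim_{\lambda\downarrow0}\frac{f(\lambda)-f(0)}{\lambda}.
\end{equation}
When this number is finite, dominated convergence gives the same limit along the imaginary axis.

An \emph{absorber} is a function $D\in\cS$ with $D(0)=0$ and $\mass(D)<\infty$. Every ungrounded network of masses, springs, dashpots and inerters with total mass $\mu$ defines an absorber with $\mass(D)\le\mu$. Indeed, for $s>0$ the value $D(s^2)$ is the minimum of
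\[
s^2\sum_i m_ix_i^2+\sum_{i<j}\bigl(k_{ij}+c_{ij}s+b_{ij}s^2\bigr)(x_i-x_j)^2
\]
over displacements equal to one at the point of attachment. Here $k_{ij}$, $c_{ij}$ and $b_{ij}$ are the constants of the springs, dashpots and inerters. The choice $x_i\equiv1$ gives $D(\lambda)\le\mu\lambda$.

Let $K\in\cS$ with $K(0)>0$. The function $\sqrt{K(s^2)}$ has positive real part for $\re s>0$, so it is outer (\cite{ga}, Section II.4). Hence $\log|K(s^2)|$ is the Poisson integral of its boundary values, and for $c>0$,
\begin{equation}\label{outer}
\gamma(D)\le k/c\quad\text{if and only if}\quad |K_0+D|\ge c\ \text{ in the slit plane.}
\end{equation}

\subsection{Undamped structures and minimax value}\label{und}

We call a structure \emph{undamped} if
\begin{equation}\label{host}
K_0(\lambda)=k+m\lambda+\sum_j\frac{m_ja_j\lambda}{\lambda+a_j},\qquad 0<M=m+\sum_jm_j<\infty .
\end{equation}
Here $k>0$, $m\ge0$, $m_j>0$, and the distinct positive numbers $a_j$ have no finite accumulation point. They are the squared antiresonance frequencies.

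Consider a system with a positive definite stiffness matrix $\mathbf K$ and a mass matrix $\mathbf M$, driven at the first coordinate. For $\lambda\ge0$,
\[
K_0(\lambda)=\min_{x_1=1}x^{\mathrm T}(\mathbf K+\lambda\mathbf M)x .
\]
Thus $M=K_0'(0)=u^{\mathrm T}\mathbf Mu$, where $u$ is the static deflection normalized by $u_1=1$. This is Rayleigh's effective mass. The same description applies to rods, beams and plates. At the tip of a uniform cantilever, for instance, $M$ is $33/140$ of the mass of the beam.

\begin{them}\label{th1}
Let $K_0$ have the form (\ref{host}), and let $\mu>0$. Every absorber with $\mass(D)\le\mu$ satisfies
\begin{equation}\label{main}
\gamma(D)\ge\sqrt{1+M/\mu}.
\end{equation}
Equality holds for exactly one such absorber. With
\[
c=k\sqrt{\frac{\mu}{M+\mu}},\qquad J_0=K_0+\frac{c^2}{k},
\]
it is $D_*=K_*-K_0$, where $K_*$ is the root of modulus greater than $c$ of the equation
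\begin{equation}\label{quad}
K_*+c^2/K_*=J_0 .
\end{equation}
This absorber has no rigidly attached mass, and its measure in (\ref{cbf}) is
\begin{equation}\label{dens}
\mathrm{d}\nu_*(t)=\frac{\sqrt{[4c^2-J_0(-t)^2]_+}}{2\pi t^2}\dd t .
\end{equation}
\end{them}

\begin{proof}
Suppose that $\gamma(D)<\infty$, and put $d=k/\gamma(D)$. By (\ref{outer}), $|K|\ge d$ in the slit plane. The function $J=K+d^2/K$ is analytic there and positive on $(0,\infty)$. In $\C_+$,
\[
\im J=\bigl(1-d^2/|K|^2\bigr)\im K\ge0 .
\]
Hence $J\in\cS$.

The difference $J-K$ is bounded. By (\ref{atoms}), $m_J=m_K\ge m$ and $\nu_J(\{a_j\})=\nu_K(\{a_j\})\ge m_j$ for all $j$. Therefore $\mass(J)\ge M$, with equality only if $J=K_0+d^2/k$. On the other hand, the limit in (\ref{mass}) gives
\begin{equation}\label{sum}
\mass(J)=\bigl(1-d^2/k^2\bigr)\bigl[M+\mass(D)\bigr].
\end{equation}
It follows that $d^2/k^2\le\mu/(M+\mu)$, which is (\ref{main}). Equality forces $d=c$ and $J=J_0$.

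We now construct $D_*$. The function $J_0$ is non-real off the real axis, and $J_0\ge k+c^2/k>2c$ on $[0,\infty)$. So it omits the interval $[-2c,2c]$ in the slit plane. The map $w\mapsto w+c^2/w$ takes $\{|w|>c\}$ conformally onto the complement of this interval. It preserves the sign of the imaginary part and increases on $(c,\infty)$.

Hence (\ref{quad}) has exactly one root of modulus at least $c$, which proves uniqueness. This root $K_*$ belongs to $\cS$, increases on $(0,\infty)$, and has $K_*(0)=k$. By (\ref{quad}),
\begin{equation}\label{self}
D_*=c^2\Bigl(\frac1k-\frac1{K_*}\Bigr),
\end{equation}
so $D_*\in\cS$ and $D_*(0)=0$. Formula (\ref{sum}) with $J=J_0$ gives $\mass(D_*)=\mu$, and (\ref{outer}) gives $\gamma(D_*)\le k/c$.

Since $K_0$ is meromorphic, $1/K_*$ extends continuously to the upper side of the cut. There $|K_*|=c$ and $2\im K_*=\sqrt{4c^2-J_0^2}$ when $|J_0|<2c$, while $1/K_*$ is real otherwise. This proves (\ref{dens}). Finally, $D_*$ is bounded, so it has no linear term.
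\end{proof}

The optimal response is exactly flat on the frequency bands where $|J_0|\le2c$. The absorber dissipates energy only on these bands.

For the oscillator, $M=m$ and there is a single band. With $\gamma=\sqrt{1+m/\mu}$ it is
\[
1-\gamma^{-1}\le\omega\sqrt{m/k}\le1+\gamma^{-1}.
\]
Comparison with (\ref{dh}) shows that a prescribed peak can be reached with exactly half of Den Hartog's mass, and with no less. When $\mu=m/10$, the two peaks are $\sqrt{21}\approx4.58$ and $\sqrt{11}\approx3.32$. For no mass ratio can a passive layout reduce (\ref{dh}) by more than $1-1/\sqrt2\approx29.3\%$.

Identity (\ref{self}) also has a mechanical meaning. For the oscillator put $\rho=\gamma^{-2}$. Then
\[
\frac1{D_*}=\frac1{\rho k}+\frac1{\rho\,(m\lambda+D_*)} .
\]
This is the recursion for an infinite chain whose $j$th spring is $k\rho^j$ and whose $j$th mass is $m\rho^j$, $j\ge1$. These masses add up to $\mu$.

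\subsection{Damped structures, convexity and an optimality criterion}\label{dam}

Now let $K_0$ be any non-constant function in $\cS$ with $K_0(0)=k>0$. It is convenient to fix a level $c$, $0<c<k$, and to minimize the mass among absorbers with $\gamma(D)\le k/c$. Call these absorbers \emph{feasible}. The constraint $|K|\ge c$ is not convex in $K$, but a change of variable makes it so.

\begin{prp}\label{pr1}
The functions $F=\log[(K+c)/(K-c)]$ that correspond to feasible absorbers form a convex set, and $\mass(D)$ is an affine function of $F$.
\end{prp}

\begin{proof}
By the maximum principle, a feasible absorber has $|K|>c$ in the slit plane. Thus $F$ is analytic there and positive on $(0,\infty)$. In $\C_+$ one has $F=u-iv$ with $0<v<\pi/2$. Conversely, these properties of $F$ give $|K|>c$ for $K=c\coth(F/2)$.

We use the identity
\begin{equation}\label{coth}
\coth\frac{u-iv}{2}=\frac{\sinh u+i\sin v}{\cosh u-\cos v}.
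\end{equation}
With $h=\im K_0(\lambda)$, the condition $\im D(\lambda)\ge0$ becomes
\[
h\cosh u\le c\sin v+h\cos v .
\]
The left-hand side is convex, and the right-hand side is concave for $0<v<\pi/2$. So this condition is preserved by convex combinations, and so is the condition $D(0)=0$. The resulting $D$ is real and non-decreasing on $(0,\infty)$, and therefore belongs to $\cS$.

Let $F_0$ correspond to $K_0$ on the positive axis. By the mean value theorem,
\[
\mass(D)=\frac{k^2-c^2}{2c}\lim_{\lambda\downarrow0}\frac{F_0(\lambda)-F(\lambda)}{\lambda},
\]
which is affine in $F$.
\end{proof}

The next result says that an absorber is optimal if it dissipates only at frequencies where the response has reached the permitted level.

\begin{them}\label{th2}
Let $D_*$ be a bounded feasible absorber whose measure vanishes on some interval $(0,\alpha)$, and put $K_*=K_0+D_*$. Assume that
\begin{equation}\label{comp}
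\im D_*(\lambda)\,\bigl(1-c/|K_*(\lambda)|\bigr)\to0
\end{equation}
whenever $\lambda\in\C_+$ tends to a point of $\R\cup\{\infty\}$. Then $\mass(D)>\mass(D_*)$ for every other feasible absorber $D$.
\end{them}

No regularity is required of the competing absorber $D$. The proof is in Appendix \ref{ap1}.

\subsection{Finite absorbers}\label{fin}

For a finite network, $\im D(-\omega^2+i0)$ is a rational function of $\omega$. It cannot vanish on an interval without vanishing identically. So no finite network has the density (\ref{dens}), and the inequality (\ref{main}) is strict for all of them. The bound is nevertheless sharp within a very simple family.

\begin{prp}\label{pr2}
Under the conditions of Theorem \ref{th1}, for every $\eta>0$ there are finitely many masses with sum $\mu$, each attached to the structure by a spring (possibly of zero stiffness) and a dashpot in parallel, such that $\gamma(D)<\sqrt{1+M/\mu}+\eta$.
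\end{prp}

The proof is in Appendix \ref{ap2}. Thus inerters inside an absorber, or connections between its masses, do not lower the limiting peak.

\section{Example: Viscously damped oscillator}\label{exa}

In units with $m=k=1$ the damped oscillator has
\[
K_0(\lambda)=1+b\sqrt\lambda+\lambda ,
\]
where $b>0$ is twice the damping ratio. If $b\ge\sqrt2$, there is no resonance peak. If $b<\sqrt2$, the peak without an absorber is $1/c_0$, where $c_0^2=b^2-b^4/4$. We determine the least mass that lowers it to $1/c$, for any $c$ with $c_0<c<1$.

For $0<r<1$ and $|p|\le r$, define an even function $\theta=\theta_{p,r}$ on $\R$ by
\begin{equation}\label{theta}
\theta(x)=
\begin{cases}
\pi-\arcsin|x|, & |p|<|x|<r,\\
2\pi, & |x|<-p,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
The second case occurs only when $p<0$. Values at isolated points are immaterial. The two parameters are to be found from the equations
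\begin{equation}\label{eqs}
\frac1\pi\int_0^1\theta(x)\dd x=\frac{b^2}{c},\qquad
\frac1\pi\int_0^1\frac{\theta(x)}{1-x^2}\dd x=\artanh c .
\end{equation}

\begin{them}\label{th3}
Let $0<b<\sqrt2$ and $c_0<c<1$. The equations (\ref{eqs}) have a solution with $|p|<r<1$. The least mass of an absorber with $\gamma(D)\le1/c$ is
\begin{equation}\label{mu}
\mu_*=\frac{b^2}{2c^2}\Bigl[1+\frac{1-c^2}{2\pi c}\int_{-1}^1\frac{\theta(x)}{(1-x)^2}\dd x\Bigr]-1 .
\end{equation}
It is attained only by $D_*=U-1-\lambda$, where
\begin{equation}\label{U}
U=cq\coth\frac{G(q)}2,\qquad
G(q)=\frac1\pi\int_{-1}^1\frac{\theta(x)}{q-x}\dd x,\qquad
q=\sqrt{1+b^2\lambda/c^2}.
\end{equation}
Finite collections of tuned mass dampers with total mass $\mu_*$ give peaks arbitrarily close to $1/c$.
\end{them}

The proof is in Appendix \ref{ap3}. Formula (\ref{U}) recovers the function $(U+cq)/(U-cq)$ from its boundary argument, as in the exponential representation of Aronszajn and Donoghue \cite{ad}. The optimal response again has a single flat band,
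\[
\frac cb\sqrt{1-r^2}\le\omega\le\frac cb\sqrt{1-p^2}.
\]
In the boundary case $c=c_0$ the equations (\ref{eqs}) are solved by $r=-p=b^2/(2c)$. The band then reduces to the resonance frequency, and (\ref{mu}) gives $\mu_*=0$.

\section{Conclusions}

For an undamped structure, the best performance of a passive absorber depends on one static quantity. To hold the amplification at the level $\gamma$ one needs the mass $M/(\gamma^2-1)$, and ordinary tuned mass dampers come arbitrarily close to this limit. For the damped oscillator the corresponding mass is (\ref{mu}). In both cases the optimal absorber dissipates energy only where the response is at its maximum.

The results concern linear, ungrounded absorbers, with the force, the response and the attachment at one point. They do not give the optimum for a prescribed finite number of elements. For a general damped structure they give a convex formulation and a sufficient condition for optimality, but no explicit formula.

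\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{th2}}\label{ap1}

Put $K=K_0+D$ and $\Delta=D-D_*=K-K_*$. The function $\Delta$ is not constant, because it tends to zero at the origin and does not vanish identically. We first show that the set
\[
E=\{y>0:\ -iy\in\Delta(\C_+)\}
\]
is empty. This set is open by the open mapping theorem. It is bounded because $\im\Delta\ge-\sup|D_*|$ in $\C_+$. It suffices therefore to prove that $E$ is closed in $(0,\infty)$.

Let $\Delta(\lambda_j)=-iy_j$ with $y_j\to y>0$. We may assume that $\lambda_j$ converges in $\C_+\cup\R\cup\{\infty\}$. Suppose that the limit is not in $\C_+$. Since $\im D_*(\lambda_j)\ge y_j$, condition (\ref{comp}) gives $|K_*(\lambda_j)|\to c$. But $K_*(\lambda_j)=K(\lambda_j)+iy_j$ and $\im K(\lambda_j)\ge0$, so
\[
|K_*(\lambda_j)|^2\ge|K(\lambda_j)|^2+y_j^2\ge c^2+y_j^2 .
\]
This is a contradiction. Hence the limit lies in $\C_+$, and $y\in E$.

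Thus $\Delta(\C_+)$ misses the negative imaginary axis. Being open, it also misses zero. So $\varphi=\arg\Delta$ can be chosen as a harmonic function in $\C_+$ with values in $(-\pi/2,3\pi/2)$. A branch of $\sqrt\Delta$ takes its values in a half-plane, and therefore $\Delta$ has finite non-zero boundary values almost everywhere.

On $(-\alpha,\alpha)$ the function $D_*$ is analytic and real, so the boundary values of $\Delta$ have non-negative imaginary part there. Hence $0\le\varphi\le\pi$ almost everywhere on this interval. Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is the Poisson integral of the boundary values on $(-\alpha,\alpha)$ and $\varphi_2$ is that of the remaining ones.

Choose $g$ analytic in $\C_+$ with $\im g=\varphi_2$. By reflection, $g$ is analytic and real on $(-\alpha,\alpha)$. The function $P=\Delta e^{-g}$ has the argument $\varphi_1\in[0,\pi]$. It is not constant, since it has no zeros and $P(iy)\to0$ as $y\downarrow0$. So $\im P$ is a positive harmonic function in $\C_+$. By its Poisson representation, $\im P(iy)/y$ is positive and non-increasing in $y$. Now (\ref{mass}) gives
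\[
\mass(D)-\mass(D_*)=\lim_{y\downarrow0}\frac{\Delta(iy)}{iy}
=e^{g(0)}\lim_{y\downarrow0}\frac{\im P(iy)}{y}>0 .
\]
\qed

\subsection{Proof of Proposition \ref{pr2}}\label{ap2}

\emph{Approximation on a bounded frequency range.} Let $D_*$ be an absorber without linear term that is continuous up to the upper side of the cut. Assume that its measure $\nu_*$ is carried by $[\alpha,\infty)$ for some $\alpha>0$. The absorber of Theorem \ref{th1} has these properties, since $J_0(0)>2c$. Fix $\Omega<\infty$.

A unit mass attached by a spring $t$ and a dashpot $\varepsilon t$ in parallel has the dynamic stiffness
\[
\phi_\varepsilon(s,t)=\frac{s^2t(1+\varepsilon s)}{s^2+t(1+\varepsilon s)} .
\]
By (\ref{cbf}),
\[
\int\phi_\varepsilon(s,t)\dd\nu_*(t)=(1+\varepsilon s)\,D_*\Bigl(\frac{s^2}{1+\varepsilon s}\Bigr).
\]
For $s=i\omega$ with $\omega>0$, the argument of $D_*$ lies in $\C_+$. As $\varepsilon\downarrow0$, the right-hand side therefore converges to $D_*(-\omega^2+i0)$ uniformly on $[0,\Omega]$.

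For fixed $\varepsilon$, the function $\phi_\varepsilon(i\omega,t)$ is continuous on the compact set $[0,\Omega]\times[\alpha,\infty]$. So $\nu_*$ can be replaced by a finitely supported measure on $[\alpha,\infty)$ with the same total mass, at an arbitrarily small uniform error. Thus on $[0,\Omega]$ the absorber $D_*$ is a uniform limit of finite collections of tuned mass dampers with total mass $\mass(D_*)$.

\emph{High frequencies.} Take a small $\delta\in(0,\mu)$. Apply Theorem \ref{th1} to the structure $K_0+\delta\lambda$ and the mass $\mu-\delta$, and let $c$, $K_*$ and $D_*$ refer to this problem. Then $k^2/c^2=(M+\mu)/(\mu-\delta)$.

Instead of fixing the mass $\delta$ rigidly, attach it by a dashpot $\delta/\tau$. At $s=i\omega$ its dynamic stiffness is
\[
\frac{\delta s^2}{1+\tau s}=\delta s^2+(i+\tau\omega)\,y(\omega),\qquad
y(\omega)=\frac{\delta\tau\omega^3}{1+\tau^2\omega^2}.
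\]
The function $y$ increases from zero to infinity. Define $\Omega$ by $y(\Omega)=c$. Since $y(x/\tau)\to\infty$ as $\tau\downarrow0$ for each $x>0$, we have $\tau\Omega\to0$.

For $\omega\le\Omega$, the inequalities $\im K_*\ge0$ and $|K_*|\ge c$ give
\[
|K_*+(i+\tau\omega)y|\ge|K_*+iy|-\tau\Omega c\ge c(1-\tau\Omega).
\]
Fix a small $\tau$, and then replace $D_*$ by a finite collection that is uniformly close to it on $[0,\Omega]$. For $\omega>\Omega$ the imaginary part of the total stiffness is at least $y(\omega)\ge c$, whichever collection is used. The total mass is $\mu$. Taking $\delta$, $\tau$ and the approximation error small, in this order, completes the proof.
\qed

\subsection{Proof of Theorem \ref{th3}}\label{ap3}

\emph{Solvability of (\ref{eqs}).} Put $r_0=b^2/(2c)$. Since $c>c_0>b^2/2$, we have $r_0<1$. For fixed $r$, the integral $\int_0^1\theta_{p,r}$ is continuous and strictly decreasing in $p$, from $2\pi r$ at $p=-r$ to zero at $p=r$. So for $r_0\le r<1$ the first equation determines a continuous function $p(r)$. It satisfies $p(r_0)=-r_0$, and $|p(r)|<r$ for $r>r_0$.

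At $r=r_0$ the left-hand side of the second equation is $2\artanh r_0$. This is less than $\artanh c$, because the inequality $2r_0/(1+r_0^2)<c$ is equivalent to $c^2>b^2-b^4/4$.

Since $\theta\le2\pi$, the first equation implies $r-\max(p,0)\ge r_0$. Hence $\theta\ge\pi/2$ almost everywhere on $(r-r_0,r)$, and the left-hand side of the second equation tends to infinity as $r\uparrow1$. The intermediate value theorem gives a solution with $r_0<r<1$.

\emph{Continuity of $U$.} The map $\lambda\mapsto q$ takes $\C_+$ onto the open first quadrant. For $\im q>0$, the function $-\im G$ is the Poisson integral of $\theta$, so it lies strictly between $0$ and $2\pi$. Thus $U$ is analytic for $\im q>0$.

The function $\theta$ is piecewise Lipschitz. Therefore $G$ extends continuously to the real axis, with $\im G=-\theta$, except at the jumps of $\theta$. At a jump $\re G$ tends to $+\infty$ or to $-\infty$, so $\coth(G/2)$ has the limit $1$ or $-1$.

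It remains to examine the real points $q\ge0$ at which $\theta\in\{0,2\pi\}$. For $q>r$ one has $G(q)>0$. For $0\le q<|p|$,
\[
G(q)=-\frac{2q}\pi\int_p^r\frac{\theta(x)}{x^2-q^2}\dd x\quad\text{if }p>0,\qquad
G(q)+2\pi i=\frac{2q}\pi\int_{|p|}^\infty\frac{2\pi-\theta(x)}{x^2-q^2}\dd x\quad\text{if }p<0 .
\]
The second formula uses $4q\int_0^\infty(q^2-x^2)^{-1}\dd x=-2\pi i$ for $\im q>0$. Both integrals are positive. So the only pole of $\coth(G/2)$ is a simple one at $q=0$, and it is cancelled by the factor $q$ in (\ref{U}). If $p=0$, then $\theta$ tends to $\pi$ at the origin and there is no pole.

At infinity the first equation in (\ref{eqs}) gives $G(q)=2b^2/(cq)+O(q^{-3})$, an odd series with real coefficients. Hence $U-\lambda$ has a finite real limit. We conclude that $D_*$ is continuous on $\C_+\cup\R\cup\{\infty\}$.

\emph{Passivity and mass.} On the imaginary $q$-axis $G$ is purely imaginary, because $\theta$ is even, and so $U$ is real. For real $q=x\ge0$, write $G=u-i\theta$. By (\ref{coth}), $\im U>0$ for $|p|<x<r$, and $\im U=0$ at all other such points. The maximum principle gives $\im D_*\ge0$ in $\C_+$.

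By reflection, $D_*$ is analytic outside a compact interval of the negative axis. The second equation in (\ref{eqs}) says that $G(1)=2\artanh c$, so $U=1$ and $D_*=0$ at $\lambda=0$. Since $D_*$ is non-decreasing on $[0,\infty)$, it is a bounded absorber whose measure vanishes near the origin.

At $\lambda=0$,
\[
\frac{\mathrm{d}q}{\mathrm{d}\lambda}=\frac{b^2}{2c^2},\qquad
\frac{\mathrm{d}U}{\mathrm{d}q}=1-\frac{1-c^2}{2c}\,G'(1).
\]
Hence $\mass(D_*)=D_*'(0)$ is given by (\ref{mu}).

\emph{Feasibility and optimality.} We have $K_*=U+b\sqrt\lambda$. Let $\lambda=-\omega^2+i0$. If $b\omega\ge c$, then $|K_*|\ge\im K_*\ge c$. Otherwise $q=x\in(0,1)$ and $K_*=U+ic\sqrt{1-x^2}$. By (\ref{coth}),
\[
|U|^2=c^2x^2\,\frac{\cosh u+\cos\theta}{\cosh u-\cos\theta},\qquad
\im U=\frac{cx\sin\theta}{\cosh u-\cos\theta},
\]
and therefore
\[
|K_*|^2-c^2=\frac{2c^2x\,\sin(\theta+\arcsin x)}{\cosh u-\cos\theta}.
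\]
By (\ref{theta}), this expression vanishes for $|p|<x<r$ and is positive where $\theta\in\{0,2\pi\}$. Thus $\gamma(D_*)=1/c$, and $|K_*|=c$ at every boundary point where $\im D_*>0$. By continuity (\ref{comp}) holds. Theorem \ref{th2} shows that $D_*$ is the only feasible absorber of least mass.

Finally, for $\omega\ge c/b$ every absorber gives $|K|\ge b\omega\ge c$. The last assertion of the theorem therefore follows from the first part of Appendix \ref{ap2} with $\Omega=c/b$.
\qed

\end{document}
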